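\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[teo]{Remark}
\newcommand{\sex}{\mathcal{M}_6^b}
\newcommand{\fsex}{\overline{\mathcal{M}}_6^b}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\newenvironment{pf}{\noindent\textsc{Proof:}}{\qed\medskip}

\begin{document}

\title{\textbf{Desargues configurations and the invariants of binary sextics}}
\author{Claude}
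\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Five points in general position in $\PP^3$ span ten lines and ten planes. On a plane $\pi$ avoiding the five points these cut out a Desargues configuration. In 1883 Stephanos \cite{St} attached to such a configuration six points on a conic, hence a binary sextic and in general a curve of genus 2, and he found that this correspondence is birational. Avritzer and Lange \cite{AL} proved that it defines an injective birational morphism
\[ \Phi: M_D\longrightarrow \sex \]
from the moduli space of Desargues configurations to that of stable binary sextics. They showed that $\Phi$ is not surjective and that its image contains the complement of a certain hypersurface $\mathcal H$. The image itself was left undetermined. In this paper we determine it, invert $\Phi$, and find the objects which correspond to the missing sextics.

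\bigskip

A configuration is described by five nonzero numbers $a_1,\dots,a_5$ with sum zero, taken up to order and a common factor (see Section 2). Let $I_2,I_4,I_6,I_{10}$ be the Igusa--Clebsch invariants of a binary sextic, and put
\[ R=2592\,I_{10}+24\,I_4I_6-5\,I_2I_4^2 .\]
Our main result consists of the next two statements.

\medskip\noindent
(1) {\it The map $\Phi$ is an isomorphism of $M_D$ onto the open set $R\ne0$ of $\sex$. The configuration belonging to a sextic with $R\neq0$ is given by the reciprocals $a_i$ of the roots of}
\begin{equation}\label{quintic}
4X^5-3I_2X^4-16I_4X^3-8(I_2I_4-12I_6)X^2-16R .
\end{equation}

To reach the other sextics we replace the five points by a subscheme of degree 5, still in general position and disjoint from $\pi$. We call the result a {\it Desargues scheme}. One particular Desargues scheme, which belongs to the zero sextic, is called trivial.

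\medskip\noindent
(2) {\it Over $\Z[1/6]$, the map $\Phi$ extends to an isomorphism from the stack of nontrivial Desargues schemes onto the stack of all effective divisors of degree $6$ on smooth conics. The configurations correspond to the open substack $R\ne0$. In characteristics $2$ and $3$ the construction fails for every configuration.}

\medskip

So the correspondence also respects families, automorphism groups and fields of definition. The remaining statements are over $\C$. The proof in \cite{AL} rests on the map $\Jac:\Gr(1,4)\to\PP^6$, of degree 5, which sends a pencil of binary quartics to its Jacobian. We show that this map contains the inverse of $\Phi$.

\medskip\noindent
(3) {\it The Desargues scheme of any nonzero sextic $F$ is the fibre $\Jac^{-1}(F)$ in its Pl\"ucker embedding, together with a plane independent of $F$. The branch locus of $\Jac$ and the hypersurface $\mathcal H$ are both given by $R=0$.}

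\medskip

In particular the image of $\Phi$ is equal to $\sex\setminus\mathcal H$. This corrects the assertion in \cite{AL} that it is strictly larger (see Remark~\ref{correction}). Next let $\overline M_D$ be the compactification of $M_D$ in which $\pi$ may pass through some of the five points, and let $\fsex$ be the space of semistable sextics.

\medskip\noindent
(4) {\it The rational map $\overline M_D\dashrightarrow\fsex$ is defined exactly where $\pi$ contains at most one of the five points. Where $\pi$ contains one of them, its value is the unique point of $\fsex\setminus\sex$.}

\medskip

Finally, $n$ points in general position in $\PP^{n-2}$ and a hyperplane avoiding them determine a smooth quadric and a cubic section of it. For $n=6$ this is in general a curve of genus 4.

\medskip\noindent
(5) {\it For every $n\ge5$ this construction embeds the moduli space of such configurations into the moduli space of cubic sections of a smooth quadric. The closure of the image is the weighted projective space $\PP(1,2,\dots,n-2,n)$, and the image is the complement of one coordinate hypersurface in it.}

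\bigskip

Several ingredients are known. Desargues configurations and curves of genus 2 are both related to nodal cubic surfaces; see Dolgachev \cite[Section 5.3]{Do}. From this point of view the injectivity of $\Phi$ is a case of Sylvester's pentahedron theorem, and injectivity on points in (5) also follows from Kruskal's theorem \cite{Kr}. Dardanelli and van Geemen \cite[Theorem 6.6]{DvG} describe the divisor of cubic surfaces without a pentahedron. This offers another approach to the image of $\Phi$ as a set, which we do not use. The five pencils with given Jacobian are the subject of \cite{St}, and we claim no novelty for the existence of a quintic resolvent for them.

Our method is to regard a configuration as a Frobenius algebra. The relation between Gorenstein algebras of degree $n$ and subschemes of $\PP^{n-2}$ is developed by Casnati and Ekedahl \cite{CE}. The link with $\Gr(1,4)$ for $n=5$ goes back to Buchsbaum and Eisenbud \cite{BE}. Frobenius algebras with isotropic unit are related to quadratic forms of rank $n-2$ by Hoyois, Jelisiejew, Nardin and Yakerson \cite{HJNY}. The curvature tensor of a cubic form, which we use in Section 3, and its simple shape in dimension 3 occur in the work of Fox \cite{Fo} and of Kress, Sch\"obel and Vollmer \cite{KSV}.

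\bigskip

Section 2 introduces Desargues schemes and extends $\Phi$ to them. Statements (1) and (2) are proved in Sections 3 and 4, and statements (3), (4) and (5) in Sections 5, 6 and 7. All references to \cite{AL} follow its arXiv version.

\section{Desargues schemes}

Rings are commutative and, except in Remark~\ref{char}, the number 6 is invertible in all rings and on all schemes.

A {\it Desargues scheme} over a scheme $S$ consists of a $\PP^3$-bundle $\PP\to S$, a relative plane $\pi\subset\PP$, and a closed subscheme $Z\subset\PP$ such that
\begin{itemize}
\item[(a)] $Z$ is finite locally free of degree 5 over $S$ and disjoint from $\pi$;
\item[(b)] in no geometric fibre does a subscheme of $Z$ of degree 4 lie in a plane.
\end{itemize}
If $Z$ is \'etale over $S$ we speak of a {\it Desargues configuration}. Over $\C$ this gives the same isomorphism classes as the configurations of ten points and ten lines \cite[Lemma 2.1]{AL}.

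A {\it Frobenius algebra} of degree $n$ over a ring $k$ is a commutative $k$-algebra $A$, locally free of rank $n$, together with a linear map $\eps:A\to L$ to an invertible module such that the pairing
\[ \la x,y\ra=\eps(xy) \]
is perfect. It is {\it isotropic} if $\eps(1)=0$. We write $E=\ker\eps=1^\perp$.

\begin{lema}\label{dict}
The groupoid of Desargues schemes over $\Spec k$ is equivalent to that of isotropic Frobenius algebras of degree $5$ over $k$.
\end{lema}

\begin{pf}
Given a Desargues scheme, let $A=H^0(\OO_Z)$ and $E=H^0(\OO_\PP(\pi))$. Then $\PP=\Proj\Sym E$, and $\pi$ is the zero locus of $1\in E$. By (b), the restriction map $E\to A$ is injective on all fibres. Hence $L=A/E$ is invertible, and we let $\eps$ be the quotient map.

Over an algebraically closed field, the radical of the pairing is the largest ideal of $A$ contained in $E$. Every nonzero ideal contains an ideal of dimension 1. Such an ideal lies in $E$ if and only if the subscheme of degree 4 which it defines lies in a plane. So (b) says exactly that the pairing is perfect.

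Conversely, let $(A,\eps)$ be given. On every fibre $E$ is not contained in $E^\perp=k1$, so $E\cdot E\not\subset E$. Hence $E$ generates the algebra $A$, and $\Spec A$ embeds into the complement of the plane $\{1=0\}$ in $\Proj\Sym E$. The two constructions are inverse to each other.
\end{pf}

Over an algebraically closed field a configuration thus has the form
\[ A=k^5,\qquad \eps(z)=\sum_{i=1}^5a_iz_i,\qquad \sum_{i=1}^5 a_i=0,\quad a_i\ne0 .\]
The pairing identifies $\PP$ with the space of lines in $A/k1$. The five points are the classes of the idempotents $e_1,\dots,e_5$, and $\pi$ has the equation $\eps=0$. Normalizing $z_5=0$ gives the coordinates of \cite{AL}. Let $s_i$ be the $i$-th elementary symmetric function of the $a_j$. Then over $\C$ the moduli spaces of \cite[Theorems 2.2 and 2.4]{AL} are
\begin{equation}\label{MD}
\overline M_D=\Proj\C[s_2,s_3,s_4,s_5],\qquad M_D=\{s_5\ne0\}\subset\overline M_D .
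\end{equation}

\bigskip

Now let $(A,\eps)$ be any isotropic Frobenius algebra of degree $n\geq5$. The module $V=E/k1$ has rank $n-2$ and inherits a perfect pairing. The form $q(x)=\eps(x^2)$ defines a smooth quadric $C$ in the space of lines in $V$. For $x\in E$ and $\lambda\in k$ we have
\begin{equation}\label{shift}
\eps\big((x+\lambda)^3\big)=\eps(x^3)+3\lambda\, q(x).
\end{equation}
Hence $\eps(x^3)$ defines a section $f$ of $\OO_C(3)\otimes L$. For $n=5$ the space of lines in $V$ is the plane $\pi$, and $C$ is a conic. We put
\[ \Phi(A,\eps)=(C,\operatorname{div} f) \]
whenever $f$ is nonzero on all fibres. For a configuration, $C$ is the von Staudt conic and $\operatorname{div}f$ is the divisor of Stephanos, by \cite[Lemma 3.1 and Theorem 3.2]{AL}. So this extends the classical map.

Suppose that $L=k$. The {\it Euler element} $w\in A$ is defined by $\Tr(x)=\eps(wx)$ for all $x\in A$. It equals $\sum b_ib_i^*$ for any pair of dual bases. We write its characteristic polynomial as
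\[ \det(T-w)=T^n-\sigma_1T^{n-1}+\sigma_2T^{n-2}-\dots+(-1)^n\sigma_n .\]
If $A=k^n$, then $w=(1/a_1,\dots,1/a_n)$, so that
\begin{equation}\label{sigma-s}
\sigma_i=s_{n-i}/s_n\qquad(s_0=1).
\end{equation}

\begin{lema}\label{euler}
We have $\sigma_{n-1}=0$, and $\sigma_n$ is the discriminant of $A$ up to a unit. Over an algebraically closed field, the number of reduced points of $\Spec A$ is the largest $i$ with $\sigma_i\ne0$, where $\sigma_0=1$.
\end{lema}

\begin{pf}
The adjugate of multiplication by $w$ is multiplication by an element $w'\in A$. Hence $\sigma_{n-1}=\Tr(w')=\eps(ww')=\sigma_n\eps(1)=0$. The second assertion follows from $\Tr(xy)=\la wx,y\ra$.

On a local factor of degree 1 the element $w$ is nonzero. A local factor of larger degree contains a nilpotent element $x\ne0$. Then $\Tr(xy)=0$ for all $y$, so $wx=0$, and $w$ is nilpotent on this factor. Thus the reduced points count the nonzero eigenvalues of $w$.
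\end{pf}

\section{The inverse of the map $\Phi$}

We first recover the multiplication of $A$ from the forms $q$ and $f$. Let $V$ be a locally free $k$-module of rank $m\ge3$ with a perfect symmetric pairing, and let $c$ be a symmetric trilinear form on $V$. Extend the pairing to
\[ A=k1\oplus V\oplus kh \]
by $\la1,h\ra=1$, $\la1,1\ra=\la h,h\ra=0$ and $1,h\perp V$.

\begin{prop}\label{recon}
There is at most one commutative associative multiplication on $A$ with unit $1$ such that $\la xy,z\ra$ is symmetric in $x,y,z\in A$ and restricts to $c$ on $V$. If $V$ has an orthonormal basis, the structure constants are universal polynomials in the coefficients of $c$. If $m=3$, such a multiplication exists for every $c$.
\end{prop}

\begin{pf}
By \'etale descent we may assume that $V$ has an orthonormal basis $v_1,\dots,v_m$. Define $x*y\in V$ by $\la x*y,z\ra=c(x,y,z)$. The multiplications which have all the required properties, except possibly associativity, are
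\begin{equation}\label{table}
xy=\la Gx,y\ra1+x*y+\la x,y\ra h,\qquad xh=\la b,x\ra1+Gx,\qquad h^2=\gamma1+b
\end{equation}
for $x,y\in V$. Here $G$ is a self-adjoint endomorphism of $V$, $b\in V$ and $\gamma\in k$.

For $x\in A$ let $M_x$ be the self-adjoint operator of multiplication by $x$. Put $N_{xy}=[M_y,M_x]$ and
\[ K(x,y,z,u)=\la N_{xy}z,u\ra=\la xz,yu\ra-\la xu,yz\ra .\]
The multiplication is associative if and only if $K=0$. The form $K$ is alternating in $x,y$ and in $z,u$, and it is symmetric in these two pairs. It vanishes if one argument is 1. So $K=0$ amounts to the vanishing of the following expressions for $x,y,z,u\in V$:
\begin{align}
K(x,y,z,u)={}&\la x*z,y*u\ra-\la x*u,y*z\ra+\la Gx,z\ra\la y,u\ra+\la x,z\ra\la Gy,u\ra\notag\\
&-\la Gx,u\ra\la y,z\ra-\la x,u\ra\la Gy,z\ra,\label{K1}\\
K(x,y,z,h)={}&c(x,z,Gy)-c(y,z,Gx)+\la x,z\ra\la b,y\ra-\la y,z\ra\la b,x\ra,\label{K2}\\
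K(x,h,z,h)={}&c(x,z,b)-\la Gx,Gz\ra+\gamma\la x,z\ra.\label{K3}
\end{align}
Let $i,j,l$ be distinct. The terms of \eqref{K1} involving $G$ are $G_{ii}+G_{jj}$ at $(v_i,v_j,v_i,v_j)$, and $G_{ij}$ at $(v_i,v_l,v_j,v_l)$. As $m\ge3$ and 2 is a unit, the vanishing of \eqref{K1} determines $G$. Then \eqref{K2} at $(v_j,v_i,v_j)$ determines $\la b,v_i\ra$, and \eqref{K3} determines $\gamma$. We obtain $G$, $b$ and $\gamma$ as homogeneous polynomials in $c$ of degrees 2, 3 and 4. This proves the first two assertions.

Now let $m=3$. Then \eqref{K1} is a symmetric form on $\bigwedge^2V$, and its six entries are the ones just considered. So we can choose $G$ such that \eqref{K1} vanishes. For the moment let $b$ and $\gamma$ be arbitrary.

We use the following observation. Let $N$ be a skew operator on $A$ with $N1=0$ and $\la NV,V\ra=0$. Then there is an $r\in V$ with $Nu=\la r,u\ra1$ for all $u\in V$, and
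\begin{equation}\label{obs}
\la[M_z,N]u,u\ra=2\la Nu,zu\ra=2\la r,u\ra\la z,u\ra\qquad(z,u\in V).
\end{equation}
This applies to $N_{xy}$ for $x,y\in V$, with the vector $r_{xy}$ given by $\la r_{xy},z\ra=K(x,y,z,h)$. The Jacobi identity for $M_{v_1},M_{v_2},M_{v_3}$ and \eqref{obs} yield
\[ v_1\cdot r_{v_2v_3}+v_2\cdot r_{v_3v_1}+v_3\cdot r_{v_1v_2}=0\quad\text{in }\Sym^2V .\]
So the matrix with columns $r_{v_2v_3},r_{v_3v_1},r_{v_1v_2}$ is skew. Equivalently, there is a $\beta\in V$ with $r_{xy}=\la\beta,y\ra x-\la\beta,x\ra y$. Replacing $b$ by $b-\beta$ makes \eqref{K2} vanish and does not affect \eqref{K1}.

Now $N_{xy}=0$ for $x,y\in V$. By the symmetry of $K$, the observation applies to $N_{xh}$, with the vector $r_x$ given by $\la r_x,z\ra=K(x,h,z,h)$. The Jacobi identity gives $[M_y,N_{xh}]=[M_x,N_{yh}]$, so $y\cdot r_x=x\cdot r_y$ in $\Sym^2V$ by \eqref{obs}. Hence $r_x=\lambda x$ for a constant $\lambda$. Replacing $\gamma$ by $\gamma-\lambda$ makes \eqref{K3} vanish as well.
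\end{pf}

A Desargues scheme over an algebraically closed field is called {\it trivial} if $A$ is local and its maximal ideal satisfies $\mathfrak m^3=0$. Let $\mathfrak D$ be the stack over $\Z[1/6]$ of Desargues schemes with no trivial geometric fibre. Let $\mathfrak B$ be the stack of smooth conics with a relative effective Cartier divisor of degree 6.

\begin{teo}\label{stack}
The map $\Phi:\mathfrak D\to\mathfrak B$ is an isomorphism.
\end{teo}

\begin{pf}
{\it Step 1.} Consider the quadruples $(V,L,q,f)$ in which $V$ has rank 3, $q$ is a nondegenerate quadratic form with values in $L$, and $f$ is any section of $\OO_C(3)\otimes L$. We claim that $(A,\eps)\mapsto(V,L,q,f)$ is an equivalence from isotropic Frobenius algebras of degree 5 to such quadruples. Both form stacks, so we may work locally and take $L=k$. Then $f$ is a cubic form on $V$ modulo multiples of $q$.

Let $\rho:V\to E$ be a linear section of $E\to V$. There is a unique $h\in\rho(V)^\perp$ with $\la1,h\ra=1$ and $\la h,h\ra=0$. So $A=k1\oplus\rho(V)\oplus kh$ is as in Proposition~\ref{recon}, with the cubic form $c_\rho(x)=\eps(\rho(x)^3)$. By \eqref{shift}, adding a linear form $\ell$ to $\rho$ adds $3\ell q$ to $c_\rho$. Hence $\rho\mapsto c_\rho$ is a bijection from the sections onto the cubic forms representing $f$.

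By the existence part of Proposition~\ref{recon}, every quadruple comes from an algebra. Let $g:(V,q,f)\to(V',q',f')$ be an isomorphism. Choose $\rho$, and let $\rho'$ be the unique section with $c_{\rho'}\circ g=c_\rho$. An isomorphism $(A,\eps)\to(A',\eps')$ inducing $g$ must send $1$, $\rho(x)$, $h$ to $1$, $\rho'(gx)$, $h'$. The linear map so defined is multiplicative, by the uniqueness part of Proposition~\ref{recon}. This proves the claim.

{\it Step 2.} Over an algebraically closed field, $f=0$ if and only if the Desargues scheme is trivial. Indeed, if $f=0$ we may take $c=0$. Then $G$, $b$ and $\gamma$ vanish, and \eqref{table} shows that $A$ is local with $\mathfrak m^3=0$. Conversely, if $A$ is local with $\mathfrak m^3=0$, the section with image $E\cap\mathfrak m$ has $c_\rho=0$.

{\it Step 3.} It remains to compare $\mathfrak B$ with the quadruples in which $f$ is nonzero on all fibres. \'Etale locally, every object of $\mathfrak B$ is a binary sextic on $\PP^1$, so it comes from a quadruple.

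The conics are anticanonically embedded. Hence an isomorphism $(C,\operatorname{div}f)\to(C',\operatorname{div}f')$ lifts locally to a linear isomorphism $g:V\to V'$, which is unique up to a unit. Trivializing $L$ and $L'$, we have $g^*q'=\mu q$ and $g^*f'=\nu f$ with units $\mu,\nu$. Replacing $g$ by $\lambda g$ changes these units to $\lambda^2\mu$ and $\lambda^3\nu$. Exactly one $\lambda$ makes them equal, and their common value is the required isomorphism $L\to L'$. So the given isomorphism lifts uniquely to the quadruples.
\end{pf}

\begin{rmk}\label{char}
Neither prime can be allowed. Over an algebraically closed field of characteristic 2, the form $\sum a_iz_i^2$ is a square, so the conic is never smooth. In characteristic 3, the form $\sum a_iz_i^3$ is a cube, so the sextic is never stable.
\end{rmk}

\section{The image of the map $\Phi$}

For a binary sextic $F=F_6\prod_{i=1}^6(t-t_i)$ put $(ij)=t_i-t_j$. The Igusa--Clebsch invariants \cite{Ig} are
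\begin{align*}
I_2&=F_6^2\sum(12)^2(34)^2(56)^2,\\
I_4&=F_6^4\sum(12)^2(23)^2(31)^2(45)^2(56)^2(64)^2,\\
I_6&=F_6^6\sum(12)^2(23)^2(31)^2(45)^2(56)^2(64)^2(14)^2(25)^2(36)^2,\\
I_{10}&=F_6^{10}\prod_{i<j}(ij)^2,
\end{align*}
where the sums have 15, 10 and 60 terms. By Clebsch's theorem they freely generate the $\C$-algebra of $SL_2$-invariants of even degree, and there is no invariant of odd degree less than 15. Sending two roots to infinity, one finds for the sextic $F=t^4+p_2t^2+p_1t+p_0$ that
\begin{equation}\label{nodal}
I_2=-16p_2,\quad I_4=4p_2^2+48p_0,\quad I_6=-24p_2^3-160p_0p_2-36p_1^2,\quad I_{10}=0 .
\end{equation}

Let $(A,\eps)$ be an isotropic Frobenius algebra of degree 5 with $L=k$. A {\it normal parametrization} is a polynomial $z(t)$ of degree 2 with coefficients in $E$ such that
\[ \la z(t),z(t')\ra=-\tfrac12(t-t')^2 .\]
Its three coefficients give a basis of $V$ with a fixed Gram matrix. So $z(t)$ identifies $V$ with a fixed quadratic space $V_0$, and $C$ with $\PP^1$. Normal parametrizations exist over every algebraically closed field. We represent $f$ by the binary sextic
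\[ F(t)=\tfrac43\,\eps\big(z(t)^3\big).\]

\begin{prop}\label{formulas}
With this normalization,
\[ \sigma_1=\frac{3I_2}{32},\qquad\sigma_2=-\frac{I_4}{16},\qquad\sigma_3=\frac{I_2I_4-12I_6}{256},\qquad\sigma_4=0,\qquad\sigma_5=\frac{R}{8192}.\]
\end{prop}

\begin{pf}
We have $\sigma_4=0$ by Lemma~\ref{euler}. By Step 1 of the proof of Theorem~\ref{stack}, the pair $(A,\eps)$ is a specialization of the algebra belonging to the generic sextic over $\Z[1/6][F_0,\dots,F_6]$. So the $\sigma_i$ are universal polynomials in the coefficients of $F$, and we may identify them over $\C$.

The group $SL_2$ acts on the normal parametrizations, so the $\sigma_i$ are invariants. Replacing $(\eps,z)$ by $(\lambda^{-2}\eps,\lambda z)$ multiplies $F$ by $\lambda$ and $w$ by $\lambda^2$. Hence $\sigma_i$ has degree $2i$. We evaluate it on two examples. Recall Euler's formula: if $g$ is monic of degree $d$, and $\eps$ is the coefficient of $y^{d-1}$ on $\C[y]/(g)$, then $w=g'(y)$.

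First let
\[ A=\C[u]/(u^2-\mu/4)\times\C[y]/(y^3+\alpha y+\beta), \]
and let $\eps$ be the sum of the coefficients of $u$ and of $y^2$. On the second factor, $\eps$ takes the values $0,0,1,0,-\alpha,-\beta,\alpha^2$ on $1,y,\dots,y^6$. It follows that
\[ z(t)=\big(u-\tfrac12t^2,\ ty-y^2-\tfrac12\alpha\big) \]
is a normal parametrization, and that
\begin{equation}\label{family}
F=t^4+2\alpha t^2-4\beta t+\tfrac13(\mu-\alpha^2).
\end{equation}
Put $\delta=4\alpha^3+27\beta^2$. By \eqref{nodal},
\[ I_2=-32\alpha,\qquad I_4=16\mu,\qquad I_6=-\tfrac{64}3(\delta+5\alpha\mu),\qquad I_{10}=0 .\]
On the other hand, $w=(2u,\,3y^2+\alpha)$ has the characteristic polynomial $(T^2-\mu)(T^3+3\alpha T^2-\delta)$. Hence
\[ \sigma_1=-3\alpha,\qquad\sigma_2=-\mu,\qquad\sigma_3=\delta+3\alpha\mu,\qquad\sigma_5=-\mu\delta .\]
So the asserted formulas hold on this family. Since $I_2,I_4,I_6$ are algebraically independent on it, the formulas for $\sigma_1,\sigma_2,\sigma_3$ hold identically, and $\sigma_5-R/8192$ is a constant multiple of $I_{10}$.

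To find the constant, let $A=\C[y]/(y^5-1)$ and let $\eps$ be the coefficient of $y^4$. Then $z(t)=y+ty^2-\frac12t^2y^3$ is normal, and $F=4t-\frac16t^6$. The element $w=5y^4$ has the characteristic polynomial $T^5-5^5$. By the formulas already proved, $I_2=I_4=I_6=0$. Finally $I_{10}=5^5\cdot4^6/6^4$, so $R/8192=5^5=\sigma_5$. The constant is zero.
\end{pf}

\begin{teo}\label{image}
{\rm (a)} The isomorphism $\Phi:\mathfrak D\to\mathfrak B$ maps the open substack of Desargues configurations onto the open substack $R\ne0$. Over an algebraically closed field, the $a_i$ are, up to a common factor, the reciprocals of the roots of \eqref{quintic}.

{\rm (b)} Over $\C$, the sextic of a nontrivial Desargues scheme is semistable if and only if $Z$ has a reduced point. It is stable if and only if $Z$ has at least two reduced points.

{\rm (c)} The morphism $\Phi:M_D\to\sex$ is an isomorphism onto the open set $R\neq0$.
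\end{teo}

\begin{pf}
(a) By Lemma~\ref{euler}, $Z$ is \'etale exactly where $\sigma_5=R/8192$ is a unit. The $1/a_i$ are the roots of $\det(T-w)$. By Proposition~\ref{formulas}, the substitution $T=X/8$ turns this polynomial into a constant multiple of \eqref{quintic}.

(b) Proposition~\ref{formulas} is an invertible change of generators, so
\begin{equation}\label{proj}
\fsex=\Proj\C[I_2,I_4,I_6,I_{10}]=\Proj\C[\sigma_1,\sigma_2,\sigma_3,\sigma_5].
\end{equation}
A sextic is semistable if and only if one of these invariants is nonzero. A semistable sextic is stable unless it has the same image in $\fsex$ as the sextic with two triple roots \cite[Chapter 4]{MF}. The latter has $I_4=I_6=I_{10}=0$, so its image is the point $\sigma_2=\sigma_3=\sigma_5=0$. Now apply Lemma~\ref{euler}.

(c) The open set $R\ne0$ of $\fsex$ is therefore contained in $\sex$. Its coordinate ring is the part of degree zero of $\C[\sigma_1,\sigma_2,\sigma_3,\sigma_5^{\pm1}]$. By \eqref{sigma-s}, the map $\Phi$ identifies this graded ring with $\C[s_2,s_3,s_4,s_5^{\pm1}]$, the grading being reversed. By \eqref{MD}, the part of degree zero of the latter is the coordinate ring of $M_D$.
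\end{pf}

Thus $\sex$ is the moduli space of Desargues schemes with at least two reduced points. The stable sextics missed by $M_D$ arise when two of the five points collide, or when three of them collide along a smooth curve.

\section{Pencils of quartics with given Jacobian}

From now on we work over $\C$. We need two results of \cite{AL}.
\begin{itemize}
\item[(i)] The map $\Jac:\Gr(1,4)\to\PP^6$ is finite of degree 5. It is the restriction of a linear projection of the Pl\"ucker space $\PP^9$ from a plane $P$ disjoint from $\Gr(1,4)$ \cite[Lemma 4.7 and its proof]{AL}.
\item[(ii)] For a configuration put $p_{ij}=\overline{e_ie_j}\cap\pi$. For each $i$, the conics through the four points $p_{ij}$, $j\ne i$, cut out on $C$ a pencil of quartics whose Jacobian divisor is $\operatorname{div}f$ \cite[Theorem 3.2]{AL}.
\end{itemize}
For $F\in\PP^6$ let $\PP^3_F\supset P$ be the closure of the fibre of the projection over $F$.

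A conic is {\it apolar} to $C$ if its quadratic form has trace zero with respect to $q$. As $q$ itself has trace 3, restriction to $C$ identifies the apolar forms with the binary quartics. A pencil of quartics is {\it admissible} if the corresponding pencil of apolar conics has four distinct base points. The other pencils form a hypersurface $\mathcal N\subset\Gr(1,4)$, given by a discriminant. The hypersurface $\mathcal H\subset\sex$ of \cite{AL} is the image of the stable part of $\Jac(\mathcal N)$.

\begin{teo}\label{wronski}
For every $F\in\PP^6$, the triple $(\PP^3_F,P,\Jac^{-1}(F))$ is the Desargues scheme belonging to $F$. The branch locus of $\Jac$ and the hypersurface $\Jac(\mathcal N)$ are both equal to the irreducible hypersurface $R=0$. In particular $\Phi(M_D)=\sex\setminus\mathcal H$.
\end{teo}

\begin{pf}
Let $B=\C[F_0,\dots,F_6]$. Every factor of $R$ in $B$ is an invariant, necessarily of even degree. As $I_2,I_4,I_6,R$ freely generate the even invariants, $R$ is irreducible.

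Choose a cubic form $c$ on $V_0$ which represents the generic sextic and depends linearly on it. Proposition~\ref{recon} gives an algebra
\[ \mathcal A=B1\oplus(B\otimes V_0)\oplus Bh .\]
Since $G,b,\gamma$ have degrees $2,3,4$, it is graded, with $V_0$ in degree 1 and $h$ in degree 2. It is generated by the 10-dimensional space $\mathcal A_1=B_1\oplus V_0$. So $\mathcal Z=\Proj\mathcal A$ lies in a $\PP^9$, and projection from the plane $B_1=0$ makes it a finite flat cover of $\PP^6$ of degree 5. Its fibres, together with this plane, are the Desargues schemes of the sextics.

The discriminant of this cover is $R$. It vanishes to order at most 1 along every divisor, so $\mathcal A$ is a maximal order in codimension 1. Being also Cohen--Macaulay, $\mathcal Z$ is normal.

Let $U\subset\PP^6$ be the open set $R\ne0$. A point of $\mathcal Z$ over $U$ is a configuration with a chosen point $e_i$. By (ii) we obtain a morphism $\psi:\mathcal Z|_U\to\Jac^{-1}(U)$ over $U$. The point $p_{ij}$ is represented by the vector $e_i/a_i-e_j/a_j\in E$. For fixed $i$ and $x\in E$ we then have
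\[ q(x)=\sum_{j\ne i}a_j(x_j-x_i)^2=\sum_{j\ne i}a_j\la p_{ij},x\ra^2 .\]
So the trace of a quadratic form $q'$ on $V$ is $\sum_{j\neq i}a_jq'(p_{ij})$, and the conics in (ii) are apolar to $C$ (compare \cite[Proposition 4.2]{AL}). Hence the pencil of quartics is admissible. It also determines the four points $p_{ij}$, and with them the index $i$.

By (i), every fibre of $\Jac$ over $U$ therefore consists of five distinct admissible pencils. So $\Jac$ is \'etale over $U$, and $\psi$ is an isomorphism. Moreover the hypersurface $\Jac(\mathcal N)$ is disjoint from $U$, so it equals $R=0$.

Both $\mathcal Z$ and $\Gr(1,4)$ are normal and finite over $\PP^6$. Hence $\psi$ extends to an isomorphism $\mathcal Z\to\Gr(1,4)$ over $\PP^6$. On both sides the embedding into $\PP^9$ is given by the complete linear system of the pullback of $\OO_{\PP^6}(1)$. For $\mathcal Z$ this holds because the direct image of that line bundle is $\OO(1)\oplus\OO^3\oplus\OO(-1)$. So $\psi$ is induced by a projective isomorphism which commutes with the projections to $\PP^6$. This proves the first assertion and identifies the branch locus. The last assertion follows from Theorem~\ref{image}.
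\end{pf}

\begin{rmk}\label{correction}
In \cite[Example 5.4]{AL} the sextic $t^4+t$ is said to lie both in $\mathcal H$ and in the image of $\Phi$. It is the member $\alpha=\mu=0$, $\beta=-1/4$ of the family \eqref{family}. So $R=0$, and its Desargues scheme consists of a double point and three reduced points.

The admissible pencil found there has the base points $(0:0:1)$ and $(1:x:x^{-1})$ with $x^3=-2$. The last three form a self-polar triangle of the conic $x_1^2=4x_0x_2$. Hence the ten points constructed from this pencil in \cite[Proposition 4.5]{AL} are not distinct, and they do not form a Desargues configuration. We have not used that proposition.
\end{rmk}

\section{Degenerate Desargues configurations}

A point of $\overline M_D$ is {\it degenerate of the $r$-th kind} if exactly $r\geq1$ of the $a_i$ vanish. It is shown in \cite[Section 7]{AL} that the construction of Stephanos yields no semistable sextic at such points. We determine the behaviour of the rational map itself.

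\begin{prop}
In the coordinates \eqref{MD} and \eqref{proj}, the map $\Phi$ is
\[ \PP(2,3,4,5)\dashrightarrow\PP(1,2,3,5),\qquad(s_2:s_3:s_4:s_5)\mapsto(s_4:s_3s_5:s_2s_5^2:s_5^4).\]
It maps all configurations of the first kind to the point $\fsex\setminus\sex$. It is undefined at all configurations of the second and third kind.
\end{prop}

\begin{pf}
The formula follows from \eqref{sigma-s} on multiplying $\sigma_i$ by $s_5^i$. The first kind is given by $s_5=0\ne s_4$. There the formula defines a morphism with value $(1:0:0:0)$.

The second kind is given by $s_4=s_5=0\ne s_3$. Approach such a point along the curve $s_4=\lambda\tau$, $s_5=\tau^2$, with $s_2,s_3$ fixed. The image is $(\lambda:s_3:s_2\tau:\tau^3)$, and its limit for $\tau\to0$ depends on $\lambda$. So the map is undefined there. The locus of indeterminacy is closed, so it also contains the point of the third kind.
\end{pf}

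In particular, $M_D$ is the largest open subset of $\overline M_D$ on which $\Phi$ is a morphism to $\sex$.

\section{Configurations in higher dimension}

Let $n\ge5$, and consider $n$ points in general position in $\PP^{n-2}$ together with a hyperplane avoiding them. As in Section 2, such a configuration is given by $A=\C^n$ and $\eps(z)=\sum a_iz_i$, where $\sum a_i=0$ and all $a_i\ne0$. The moduli space is
\[ M_n=\{s_n\ne0\}\subset\Proj\C[s_2,\dots,s_n]. \]
The quadric $C\subset\PP^{n-3}$ and the section $f$ define the scheme
\[ X_a:\qquad z_n=0,\qquad\sum a_iz_i=\sum a_iz_i^2=\sum a_iz_i^3=0 .\]
Let $H$ be the space of harmonic cubic forms in $n-2$ variables. Restriction identifies it with $H^0(\OO_C(3))$. The moduli space of semistable cubic sections of a smooth quadric is
\[ N_n=\Proj\C[H]^{O(n-2)} .\]
For $n=5$ we recover $M_D$ and $\fsex$.

\begin{teo}\label{higher}
Every $X_a$ is semistable. The map $a\mapsto X_a$ is an isomorphism of $M_n$ onto the open set $\sigma_n\ne0$ of a closed subvariety
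\[ \Proj\C[\sigma_1,\dots,\sigma_{n-2},\sigma_n]=\PP(1,2,\dots,n-2,n) \]
of $N_n$.
\end{teo}

\begin{pf}
For an invariant $J$, let $J(a)$ be its value on the harmonic representative $c$ of $f$, written in an orthonormal basis of $V$. If $J$ has degree $2i$, then $J(a)$ is homogeneous of degree $-i$. There are no invariants of odd degree, since $-1\in O(n-2)$. By \eqref{sigma-s}, the functions $\sigma_1,\dots,\sigma_{n-2},\sigma_n$ are algebraically independent, and $M_n$ is the open set $\sigma_n\ne0$ in their $\Proj$. So it suffices to show that the homomorphism $J\mapsto J(a)$ has the image $\C[\sigma_1,\dots,\sigma_{n-2},\sigma_n]$.

Write $w_j=1/a_j$. We have $\la1,1\ra=0$, $\la1,w\ra=n$ and $\la w,w\ra=\sigma_1$. Hence $V'=\{1,w\}^\perp$ is a lift of $V$ to $E$. For an orthonormal basis $v_i$ of $V'$ we have
\begin{equation}\label{casimir}
\sum_iv_i\otimes v_i=\sum_jw_j\,e_j\otimes e_j-\frac1n(1\otimes w+w\otimes1)+\frac{\sigma_1}{n^2}\,1\otimes1,
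\end{equation}
since both sides represent the orthogonal projection onto $V'$. In particular $\sum v_i^2$ is a combination of $1$ and $w$, so it is orthogonal to $V'$. This says that the form $\eps(x^3)$ on $V'$ is harmonic. It is therefore equal to $c$.

By Proposition~\ref{recon}, the multiplication table of $A$ in the basis $1,v_i,h$ consists of universal polynomials in $c$. As $w=2h+\sum v_i^2$, each $\sigma_i$ is the value at $c$ of a polynomial on $H$. This holds for every orthonormal basis, so averaging the polynomial over $O(n-2)$ does not change its value at $c$. Hence every $\sigma_i$ lies in the image.

Conversely, by the first fundamental theorem for the orthogonal group \cite{We}, every $J$ is a linear combination of complete contractions of copies of $c$. We evaluate these as in two-dimensional topological field theory. A contraction is a trivalent graph, with the form $\eps(xyz)$ at each vertex and the tensor \eqref{casimir} on each edge. When \eqref{casimir} is expanded, each edge either carries $\sum w_je_j\otimes e_j$ or is cut into two legs labelled $1$ or $w$. So $J(a)$ is a polynomial in $\sigma_1$ and in the values of the resulting connected graphs.

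A connected graph with $p$ vertices, $r$ uncut edges and $l$ legs labelled $w$ has the value
\[ \sum_ja_j^p\,w_j^{r+l}=\sum_jw_j^{\,r+l-p}, \]
because all its vertices must carry the same idempotent. By connectedness, $r+l-p\ge-1$. For the exponent $-1$ the value is $\sum a_j=0$. In all other cases it is a power sum of the $w_j$, hence a polynomial in the $\sigma_i$. As $\sigma_{n-1}=0$, the proof is complete.
\end{pf}

\begin{rmk}
The bound $n\geq5$ is sharp: for $n=4$ the quadric is a pair of points, whereas $M_4$ is a surface.

A point $x\in X_a$ is singular if and only if $x^2$ is a linear combination of $1$ and $x$, that is, if the coordinates of $x$ take only two values. Hence $X_a$ is smooth if and only if no proper nonempty subsum of $\sum a_i$ vanishes. For $n=5$ this is \cite[Theorem 6.1]{AL}. For $n=6$ a smooth $X_a$ is a canonical curve of genus 4, so by Theorem~\ref{higher} the abstract curve determines the configuration. The point $a=(1,1,1,1,1,-5)$ gives Bring's curve.
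\end{rmk}

\end{document}
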